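\documentclass[12pt]{elsarticle}
\usepackage{amsmath,amsfonts,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{example}[thm]{Example}
\numberwithin{equation}{section}

\newcommand{\F}{\mathcal{F}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fb}{\mathfrak{b}}
\newcommand{\pos}{\operatorname{pos}}

\title{Conformal measures and positive eigenfunctions for Anosov groups of higher rank}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $\Gamma$ be a torsion-free Zariski dense Borel Anosov subgroup of a semisimple group $G$ of real rank at least two. We classify the conformal measures of $\Gamma$ on the Furstenberg boundary for an explicit set of non-critical dimensions $\psi$. When the Weyl group contains $-1$ this set includes, for every $\Gamma$, all $\psi$ with $\psi-2\rho$ dominant. We also prove, for every $\Gamma$ and every restricted root system other than $A_{2}$, that the Martin boundary of $\Gamma\backslash G/K$ contains the Poulsen simplex at all sufficiently negative eigenvalues. In particular it is infinite-dimensional.
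\end{abstract}

\maketitle

\section{Introduction}

The conformal measures of a convex cocompact group of hyperbolic isometries are well understood \cite{Su1, Su2}. There is exactly one at the critical exponent, and above it every ergodic one sits on a single orbit in the domain of discontinuity. Below the bottom of the spectrum, the minimal positive eigenfunctions of the quotient are therefore parametrised by a compact manifold. In higher rank the role of the convex cocompact groups is played by the Borel Anosov groups \cite{La, GW}, and one would like to know their conformal measures and positive eigenfunctions as well.

The dimension of a conformal measure is now a linear form $\psi$, which by a theorem of Quint \cite{Q} dominates the growth indicator of the group. It is called critical when it is tangent to the growth indicator. For a Zariski dense Borel Anosov group the following is known:
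\begin{enumerate}
\item Each critical dimension has exactly one conformal probability measure. It lives on the limit set, and the limit set is null for all conformal measures of other dimensions \cite{LO1, LO2}.
\item The positive joint eigenfunctions of the locally symmetric space are Poisson integrals of conformal measures. Conformal measures of non-critical dimension exist when the group is of the second kind \cite{EO}.
\item The horospherical invariant Radon measures lying over the limit set have been classified \cite{CK}.
\end{enumerate}
These results leave open what the conformal measures of non-critical dimension are.

Our purpose is to answer this without any geometric assumption on the limit set. In Theorem \ref{tclass} we classify the $\psi$-conformal measures whenever $\psi$ satisfies certain linear inequalities on the limit cone. Besides the measures on single orbits, there is one family for each pair $\{w,w_{0}w\}$ in the Weyl group such that $w\psi$ has a non-trivial zero on the limit cone. If the Weyl group contains $-1$, the inequalities hold for all groups as soon as $\psi-2\rho$ is dominant. In Theorem \ref{tmartin} we show that the rank one picture fails for \emph{every} Zariski dense Borel Anosov group of higher rank, provided only that the root system is not $A_{2}$: for all sufficiently negative eigenvalues the minimal Martin boundary contains a copy of Hilbert space. We do not classify the measures of the remaining dimensions, and we do not decide whether Theorem \ref{tmartin} holds for $A_{2}$.

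Section \ref{background} collects the facts we use. Section \ref{counting} contains a counting estimate for the group elements that are in a given position relative to a flag. We use it in section \ref{decomp} to split a conformal measure into a dissipative part and parts indexed by the Weyl group, and these parts are analysed in section \ref{currents}. The main theorems are proved in section \ref{main}, and section \ref{ex} contains examples.

Our use of the Bruhat order comes from Kapovich, Leeb and Porti \cite{KLP1}, and we rely on their Morse lemma \cite{KLP2}. The gluing of orbit segments in section \ref{currents} follows the idea of Sigmund's work on invariant measures \cite{Si}. The main obstacle is that a flag may fail to be transverse to a large part of the limit set. It is overcome in Lemma \ref{lcount} and Proposition \ref{pkey}, which we regard as the main new ingredients.

\section{Background}\label{background}

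\subsection*{Semisimple groups and relative position}
Throughout, $G$ is a connected semisimple real algebraic group without compact factors and of real rank at least two. Fix an Iwasawa decomposition $G=KAN$, the minimal parabolic subgroup $P=MAN$ and the group $N^{-}$ opposite to $N$. Let $\fa^{+}\subseteq\fa$ be the closed positive chamber, $A^{+}=\exp\fa^{+}$, and $\mu:G\to\fa^{+}$ the Cartan projection. We set $X=G/K$, $o=K$ and $\F=G/P$. The Iwasawa cocycle $\sigma:G\times\F\to\fa$ is given by $gk\in K\exp(\sigma(g,kP))N$ for $k\in K$.

We identify $\fa$ with $\fa^{*}$ by the inner product, and call a form \emph{dominant} when it lies in $\fa^{+}$. Let $\rho$ be half the sum of the positive restricted roots, counted with multiplicity. The Weyl group $W$ has length function $\ell$, longest element $w_{0}$ and Bruhat order $\leq$, and $\iota=-w_{0}$. We write $v\preceq w$ when $\ell(w)=\ell(v)+\ell(v^{-1}w)$, which implies $v\leq w$. The map $w\mapsto w_{0}w$ reverses $\leq$, and:
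\begin{equation}\label{edom}
w\chi\leq v\chi \ \text{ on } \fa^{+} \qquad \text{when } v\leq w \text{ and } \chi \text{ is dominant.}
\end{equation}

For $\xi,x\in\F$ we write $\pos(\xi,x)=w$ when $(\xi,x)=(gP,gwP)$ for some $g\in G$. A limit of pairs in position $w$ is in a position $\leq w$. Flags in position $w_{0}$ are called \emph{transverse}. A transverse pair spans an apartment, whose chambers are:
\begin{equation*}
x_{w}(gP,gw_{0}P):=gwP, \qquad w\in W.
\end{equation*}
The maps $x_{w}$ are continuous and equivariant, and $x_{w}(\xi,\eta)=x_{w_{0}w}(\eta,\xi)$. For transverse $\xi,\zeta$ and any $x$ we have:
\begin{equation}\label{epos}
\pos(\zeta,x)\geq w_{0}\pos(\xi,x).
\end{equation}
Indeed, we may assume $\xi=P$, $\zeta=w_{0}P$ and $x\in NwP$. Then $a^{-n}x\to wP$ for $a$ in the interior of $A^{+}$, and $\pos(\zeta,wP)=w_{0}w$.

\subsection*{Anosov subgroups}
We fix a torsion-free Zariski dense subgroup $\Gamma<G$ that is \emph{Borel Anosov}. This means that it is finitely generated, with word length $|\cdot|$, and that there are $c,C>0$ with $\alpha(\mu(\gamma))\geq c|\gamma|-C$ for all $\gamma\in\Gamma$ and all simple roots $\alpha$. Geodesics in $\Gamma$ are taken in its Cayley graph. We use the following facts, for which we refer to \cite{KLP1, KLP2} and, for (A4), to \cite{Be}.
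\begin{enumerate}
\item[(A1)] $\Gamma$ is a non-elementary hyperbolic group. Its boundary is equivariantly identified with the limit set $\Lambda\subseteq\F$, and distinct points of $\Lambda$ are transverse.
\item[(A2)] If $|\gamma_{n}|\to\infty$, $g_{n}\to g$ in $G$, $a_{n}\in A^{+}$ and $d(g_{n}a_{n}o,\gamma_{n}o)$ is bounded, then $\gamma_{n}\to gP$ in $\Gamma\cup\Lambda$.
\item[(A3)] For each $r$ there is an $r'$ with the following property. Let $d(go,o)\leq r$, and let $(\gamma_{t})$ be a geodesic from $e$ that ends either at $gP\in\Lambda$ or at an element $\gamma$ with $d(\gamma o,gA^{+}o)\leq r$. Then there are $a_{t}\in A^{+}$ with
\begin{equation*}
d(ga_{t}o,\gamma_{t}o)\leq r' \quad , \quad \lVert\log a_{t}-\log a_{s}-\mu(\gamma_{s}^{-1}\gamma_{t})\rVert\leq r' \quad\text{for } s\leq t.
\end{equation*}
In particular $\mu$ is additive along geodesics up to a bounded error.
\item[(A4)] The limit cone $\cL$, i.e. the asymptotic cone of $\mu(\Gamma)$, is convex and $\iota$-invariant and has non-empty interior. The rays through the vectors $\mu_{\infty}(\gamma)=\lim_{n}\mu(\gamma^{n})/n$ are dense in it.
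\end{enumerate}
By the Anosov condition, $\cL^{\times}:=\cL\setminus\{0\}$ lies in the interior of $\fa^{+}$. Hence a non-zero form that is $\leq0$ on $\fa^{+}$ is $<0$ on $\cL^{\times}$. We write $\Lambda^{(2)}$ for the set of ordered pairs of distinct points of $\Lambda$. Basic properties of hyperbolic groups \cite{GH} are used without comment.

\subsection*{Conformal measures and positive eigenfunctions}
For $\psi\in\fa^{*}$, $x\in\F$ and $g\in G$ set:
\begin{equation*}
p_{x}(g)=p_{x}^{\psi}(g):=e^{-\psi(\sigma(g^{-1},x))}.
\end{equation*}
Then $p_{x}(gh)=p_{x}(g)p_{g^{-1}x}(h)$, so $\log p_{x}$ is Lipschitz on $\Gamma$, uniformly in $x$. A finite Borel measure $\nu$ on $\F$ is \emph{$\psi$-conformal} when
\begin{equation}\label{econf}
\nu(\gamma^{-1}B)=\int_{B}p_{x}(\gamma)\ d\nu(x)
\end{equation}
for all $\gamma\in\Gamma$ and all Borel sets $B$. These measures form a lattice cone, so the set $\M_{\psi}$ of those of mass one is a, possibly empty, metrizable Choquet simplex. Its extreme points are the ergodic measures. The \emph{Poulsen simplex} is the unique metrizable Choquet simplex with more than one point in which the extreme points are dense. Its extreme boundary is homeomorphic to $\ell^{2}$ \cite{LOS}.

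A $\lambda$-eigenfunction is a solution of $-\Delta f=\lambda f$. For $\lambda\leq\lVert\rho\rVert^{2}$ set:
\begin{equation*}
\Sigma_{\lambda}:=\{\rho+\chi \ : \ \chi \text{ dominant}, \ \lVert\chi\rVert^{2}=\lVert\rho\rVert^{2}-\lambda\}.
\end{equation*}
By Karpelevich's theorem \cite{Ka, GJT}, the formula $f(go)=\int p_{x}^{\psi}(g)\,d\nu(\psi,x)$ is a bijection between the non-zero finite measures on $\Sigma_{\lambda}\times\F$ and the positive $\lambda$-eigenfunctions on $X$. For $\lambda<0$ the Martin boundary of $\Gamma\backslash X$ is a set of positive $\lambda$-eigenfunctions with $f(o)=1$. It is compact for locally uniform convergence and contains all the minimal ones.

\section{Counting elements of a given type}\label{counting}

The weight $p_{x}(\gamma)$ is easy to compute when some flat passes close to $o$ and $\gamma o$ and has $x$ as a chamber. In this section we count such elements, and we show that every element is a product of boundedly many of them.

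\begin{defn}
Let $w\in W$ and $r>0$. We say that $\gamma\in\Gamma$ has \emph{type $(w,r)$ at $x\in\F$} if there are $g\in G$ and $a\in A^{+}$ with:
\begin{equation*}
x=gwP \quad , \quad d(go,o)\leq r \quad , \quad d(gao,\gamma o)\leq r.
\end{equation*}
\end{defn}

Then $\lVert\log a-\mu(\gamma)\rVert\leq2r$. The set of $x$ at which $\gamma$ has type $(w,r)$ is compact.

\begin{lemma}\label{ltype}
In 1.--3. assume that $\gamma$ has type $(w,r)$ at $x$.
\begin{enumerate}
\item $\log p_{x}(\gamma)-w\psi(\mu(\gamma))$ is bounded in terms of $r$ and $\psi$.
\item $\gamma^{-1}$ has type $(w_{0}w,r)$ at $\gamma^{-1}x$.
\item If $h$ is within distance $R$ of a geodesic from $e$ to $\gamma$, then $h^{-1}\gamma$ has type $(w,r')$ at $h^{-1}x$, where $r'$ depends only on $r$ and $R$.
\item If $\gamma_{n}$ has type $(w,r)$ at $x_{n}$, $\gamma_{n}\to\zeta\in\Lambda$ and $x_{n}\to x$, then $\pos(\zeta,x)=w$.
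\item Let $(\gamma_{n})$ be a geodesic ray from $e$ to $\xi=gP$ and let $x=gwP$. Then all $\gamma_{n}$ have type $(w,r)$ at $x$, where $r$ depends only on a bound for $d(go,o)$. If $\gamma_{n}^{-1}\xi\to\xi'$ and $\gamma_{n}^{-1}\to\eta'$ along a subsequence, then $\gamma_{n}^{-1}x\to x_{w}(\xi',\eta')$ along it.
\end{enumerate}
\end{lemma}

\begin{proof}
Since $g$ and $\gamma^{-1}ga$ are bounded, $\sigma(\gamma^{-1},x)$ is at bounded distance from $\sigma(a^{-1},wP)=-w^{-1}\log a$. This gives 1. For 2., replace $(g,a)$ by $(\gamma^{-1}gaw_{0},w_{0}^{-1}a^{-1}w_{0})$. Statement 3. and the first part of 5. follow from (A3), and 4. follows from (A2). For the last part of 5., the elements $g_{n}=\gamma_{n}^{-1}ga_{n}$ are bounded, with $g_{n}P=\gamma_{n}^{-1}\xi$ and $g_{n}wP=\gamma_{n}^{-1}x$. Any limit point $g'$ along the subsequence has $g'P=\xi'$. As $d(g_{n}a_{n}^{-1}o,\gamma_{n}^{-1}o)$ is bounded, (A2) gives $g'w_{0}P=\eta'$. So $g'wP=x_{w}(\xi',\eta')$.
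\end{proof}

\begin{defn}
We call $w\in W$ \emph{high} if $w>w_{0}w$, \emph{low} if $w<w_{0}w$, and \emph{middle} if $w$ and $w_{0}w$ are incomparable.
\end{defn}

The identity is low, and the set of high elements is upward closed. By \eqref{epos}, if two distinct points of $\Lambda$ are in the same position $w$ relative to a flag, then $w$ is high.

\begin{lemma}\label{lcount}
Let $v\preceq w$, where $v$ is not high. For each $r$ there is a $C$ such that for all $x\in\F$ and $u\in\fa$:
\begin{equation*}
\#\{\gamma\in\Gamma \ : \ \gamma \text{ has type } (w,r) \text{ at } x, \ \lVert\mu(\gamma)-u\rVert\leq1\}\leq Ce^{(v\rho-w\rho)(u)}.
\end{equation*}
\end{lemma}

\begin{proof}
Let $T_{w}(x,r,u)$ denote the set on the left. Assume first that $w=v$. It suffices to bound the diameter of $T_{v}(x,r,u)$. Let $\gamma,\gamma'$ belong to it, and let $h$ be a centre of a geodesic triangle with vertices $e,\gamma,\gamma'$. By Lemma \ref{ltype}, both $h^{-1}\gamma$ and $h^{-1}\gamma'$ have type $(v,r')$ at $h^{-1}x$. Their Gromov product is bounded, and by (A3) so is $\mu(h^{-1}\gamma)-\mu(h^{-1}\gamma')$. If the diameters were unbounded, we would get a sequence along which $h^{-1}\gamma$ and $h^{-1}\gamma'$ converge to distinct points of $\Lambda$ and $h^{-1}x$ converges to some $y$. By Lemma \ref{ltype} both points are in position $v$ relative to $y$, which is impossible because $v$ is not high.

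We proceed by induction on $\ell(w)$. Write $w=w's$, where $v\preceq w'$, $s$ is the reflection in a simple root $\alpha$ and $\ell(w)=\ell(w')+1$. Then $\beta=w'\alpha$ is a positive root. Let $N_{-\beta}$ be the group with Lie algebra $\mathfrak{g}_{-\beta}\oplus\mathfrak{g}_{-2\beta}$, and let $B$ be the exponential of the unit ball in this Lie algebra. Let $S$ be the fibre through $x$ of the map $\F\to G/(P\cup PsP)$, with the normalised volume from a $K$-invariant metric on $\F$.

Take $\gamma\in T_{w}(x,r,u)$, with corresponding $g$ and $a$. The map $n\mapsto gnw'P$ is a chart $N_{-\beta}\to S$. Its Jacobian on $B$ is bounded below in terms of $r$. For $n\in aBa^{-1}\subseteq B$, both $n$ and $a^{-1}na$ are bounded, so the pair $(gn,a)$ shows that $\gamma$ has type $(w',r')$ at $gnw'P$, for some $r'$ depending on $r$. Now
\begin{equation*}
w'\rho-w\rho=w'(\rho-s\rho)=(\dim\mathfrak{g}_{\beta}+2\dim\mathfrak{g}_{2\beta})\beta,
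\end{equation*}
so the Haar measure of $aBa^{-1}$ is a constant times $e^{-(w'\rho-w\rho)(\log a)}$. Hence the set of $y\in S$ with $\gamma\in T_{w'}(y,r',u)$ has volume at least $ce^{-(w'\rho-w\rho)(u)}$. Summing over $\gamma$ gives:
\begin{equation*}
ce^{-(w'\rho-w\rho)(u)}\,\#T_{w}(x,r,u)\leq\int_{S}\#T_{w'}(y,r',u)\ dy\leq Ce^{(v\rho-w'\rho)(u)}. \qedhere
\end{equation*}
\end{proof}

\begin{lemma}\label{lfact}
There is an $r_{0}$ and, for each $(\gamma,x)\in\Gamma\times\F$, a factorisation $\gamma=h_{1}\cdots h_{q}$ with labels $w_{1},\dots,w_{q}\in W$, such that:
\begin{enumerate}
\item $q\leq|W|$, and $h_{i}$ has type $(w_{i},r_{0})$ at $(h_{1}\cdots h_{i-1})^{-1}x$.
\item If $\gamma_{n}\to\zeta\in\Lambda$, $x_{n}\to x$, and the factorisations of $(\gamma_{n},x_{n})$ contain factors with label $w$ whose lengths tend to infinity, then $\pos(\zeta,x)\leq w$.
\end{enumerate}
\end{lemma}

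\begin{proof}
Set $N_{w}=wN^{-}w^{-1}$. The maps $N_{w}\ni n\mapsto nwP$ are charts covering $\F$, so we can choose compact sets $B_{w}\subseteq N_{w}$ such that the sets $U_{w}=B_{w}wP$ cover $\F$. Choose $k\in K$ with $\gamma\in kA^{+}K$ and a geodesic $(\gamma_{t})$ from $e$ to $\gamma$. Let $a_{t}$ be given by (A3) with $g=k$, and set $y_{t}=a_{t}^{-1}k^{-1}x$.

Start with $s=0$. Given $s<|\gamma|$, choose $w$ with $y_{s}\in U_{w}$, let $t$ be the last index with $y_{t}\in U_{w}$, and set $s'=\min(t+1,|\gamma|)$. We take $\gamma_{s}^{-1}\gamma_{s'}$ as the next factor, label it $w$, and continue from $s'$. No label is used twice, so $q\leq|W|$.

For such a factor we have $k^{-1}x=nwP$ with $n\in N_{w}$, and both $a_{s}^{-1}na_{s}$ and $a_{t}^{-1}na_{t}$ lie in $B_{w}$. So $kna_{s}o$ and $kna_{t}o$ are at uniformly bounded distance from $\gamma_{s}o$ and $\gamma_{s'}o$. By (A3), the elements $g=\gamma_{s}^{-1}kna_{s}$ and $a=\exp\mu(\gamma_{s}^{-1}\gamma_{t})$ then prove 1.

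Write $n=n^{-}n^{+}$ with $n^{-}\in N_{w}\cap N^{-}$ and $n^{+}\in N_{w}\cap N$. This decomposition is continuous and commutes with conjugation by $A$, so $a_{t}^{-1}n^{-}a_{t}$ is uniformly bounded. In the situation of 2. we have $t\to\infty$, so $\alpha(\log a_{t})\to\infty$ for all simple roots $\alpha$, and hence $n^{-}\to e$. By (A2) the flags $kn^{-}P$ converge to $\zeta$. They are in position $w$ relative to $x_{n}$, which proves 2.
\end{proof}

\begin{defn}\label{ddecay}
We say that $w\in W$ is \emph{decaying} for $\psi$ if there is a $v\preceq w$ that is not high and satisfies:
\begin{equation*}
w\psi+v\rho-w\rho<0 \quad\text{on } \cL^{\times}.
\end{equation*}
\end{defn}

By \eqref{edom} this implies $w\psi<0$ on $\cL^{\times}$, and the converse holds when $w$ is not high.

\begin{prop}\label{pkey}
Let $\psi\in\fa^{*}$.
\begin{enumerate}
\item If $w$ is decaying and $r>0$, there are $c,C>0$ such that for all $x$, the sum of $e^{c|\gamma|}p_{x}(\gamma)$ over the $\gamma$ of type $(w,r)$ at $x$ is at most $C$.
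\item Let $J\subseteq W$ be an upward closed set of decaying elements. Let $\cK\subseteq(\Gamma\cup\Lambda)\times\F$ be closed, and assume that $\pos(\zeta,x)\in J$ whenever $(\zeta,x)\in\cK$ and $\zeta\in\Lambda$. Then there are $c,C>0$ with:
\begin{equation*}
\sum_{\gamma\in\Gamma \, : \, (\gamma,x)\in\cK}e^{c|\gamma|}p_{x}(\gamma)\leq C \qquad\text{for all } x\in\F.
\end{equation*}
\end{enumerate}
\end{prop}

\begin{proof}
Cover $\fa$ by unit balls centred at the points $u$ of a lattice. By Lemma \ref{ltype} and Lemma \ref{lcount}, the elements of type $(w,r)$ with $\mu(\gamma)$ in the ball around $u$ have total weight at most $Ce^{(w\psi+v\rho-w\rho)(u)}$. Since $\cL$ is the asymptotic cone of $\mu(\Gamma)$, this is at most $C'e^{-c'\lVert u\rVert}$ for all balls meeting $\mu(\Gamma)$. As $|\gamma|$ is bounded by an affine function of $\lVert\mu(\gamma)\rVert$, 1. follows for small $c$.

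By compactness of $\cK$ and Lemma \ref{lfact}, there is a $T$ such that every factor of length at least $T$ of a pair $(\gamma,x)\in\cK$ has its label in $J$. Consider the sum of $e^{c|h|}p_{y}(h)$ over those $h$ that have length less than $T$ or have type $(w,r_{0})$ at $y$ for some $w\in J$. For small $c$ it is bounded by a number $C_{0}$ independent of $y$, by 1. By the cocycle identity the sum in 2. is then at most $\sum_{q\leq|W|}C_{0}^{q}$.
\end{proof}

\section{Decomposition of conformal measures}\label{decomp}

\begin{defn}
A form $\psi$ is \emph{admissible} if all high elements of $W$ are decaying for $\psi$.
\end{defn}

\begin{prop}\label{padm}
If $w_{0}=-1$ and $\psi-2\rho$ is dominant, then $\psi$ is admissible.
\end{prop}

\begin{proof}
Let $w$ be high. Delete letters from the right end of a reduced word for $w$ until the element is no longer high. This gives $v=w's\preceq w'\preceq w$, where $s$ is the reflection in a simple root $\alpha$, $w'$ is high and $v$ is not. The form $\rho+s\rho$ is orthogonal to $\alpha$. Its inner product with any other simple root $\alpha'$ is positive, because $s\alpha'$ is a positive root. Since the rank is at least two, the form
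\begin{equation*}
\chi:=(\psi-2\rho)+(\rho+s\rho)
\end{equation*}
is dominant and non-zero. By \eqref{edom} we have on $\fa^{+}$ that $w'\chi\leq w_{0}w'\chi=-w'\chi$, so $w'\chi<0$ on $\cL^{\times}$. Using \eqref{edom} once more:
\begin{equation*}
w\psi+v\rho-w\rho=w(\psi-\rho)+v\rho\leq w'(\psi-\rho)+w's\rho=w'\chi. \qedhere
\end{equation*}
\end{proof}

The condition $w_{0}=-1$ holds unless the root system has a factor of type $A_{n}$ with $n\geq2$, $D_{2n+1}$ or $E_{6}$. We now introduce the invariant Borel sets:
\begin{align*}
Z&:=\{x\in\F \ : \ \pos(\xi,x) \text{ is low for some } \xi\in\Lambda\},\\
Y_{w}&:=x_{w}(\Lambda^{(2)}) \quad \text{for middle } w,\\
D&:=\Big\{x\in\F \ : \ \sum_{\gamma\in\Gamma}p_{x}(\gamma)<\infty\Big\}.
\end{align*}
Let $Y$ be the union of the sets $Y_{w}$, and set $J_{w}:=\{w'\in W : w'\geq w \text{ and } w'\geq w_{0}w\}$.

\begin{lemma}\label{lY}
Let $w$ be middle and let $\xi,\eta,\zeta\in\Lambda$ be distinct. Then $\pos(\zeta,x_{w}(\xi,\eta))\in J_{w}$, and all elements of $J_{w}$ are high. The map $x_{w}$ is injective on $\Lambda^{(2)}$, $Y_{w}=Y_{w_{0}w}$, and $Y_{w}\cap Y_{v}=\emptyset$ for $v\notin\{w,w_{0}w\}$.
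\end{lemma}

\begin{proof}
The first claim follows by applying \eqref{epos} to $\xi,\zeta$ and to $\eta,\zeta$. For $w'\in J_{w}$ we have $w'\geq w\geq w_{0}w'$, so $w'$ is high. Hence $\xi$ and $\eta$ are the only points of $\Lambda$ whose positions relative to $x_{w}(\xi,\eta)$ are not high. These positions are $w$ and $w_{0}w\neq w$, and the remaining claims follow.
\end{proof}

\begin{lemma}\label{lZ}
If $\psi$ is admissible, then $D\cap Z=\emptyset$, and $\nu(Z)=0$ for all $\nu\in\M_{\psi}$.
\end{lemma}

\begin{proof}
Let $w$ be low. Then $w_{0}w$ is high and hence decaying. Since $w\psi=-w_{0}w\psi\circ\iota$, we get $w\psi>0$ on $\cL^{\times}$. By Lemma \ref{ltype}, $p_{x}$ is therefore unbounded along a ray for each $x\in Z$.

Let $Z_{w,r}$ be the set of $x$ at which there are elements of type $(w,r)$ of every length. By Lemma \ref{ltype} countably many of these sets, with $w$ low, cover $Z$. Let $B_{\gamma}$ be the set where $\gamma$ has type $(w_{0}w,r)$. For each $n$ the sets $\gamma^{-1}B_{\gamma}$ with $|\gamma|=n$ cover $Z_{w,r}$, again by Lemma \ref{ltype}. So by Proposition \ref{pkey}:
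\begin{equation*}
\nu(Z_{w,r})\leq\sum_{|\gamma|=n}\int_{B_{\gamma}}p_{y}(\gamma)\ d\nu(y)\leq Ce^{-cn}. \qedhere
\end{equation*}
\end{proof}

For $x\notin Z$ let $S(x)$ be the set of $\xi\in\Lambda$ such that $\pos(\xi,x)$ is middle. Each middle position occurs at most once, so $S(x)$ is finite.

\begin{lemma}\label{lD}
Let $\psi$ be admissible and $x\notin Z$.
\begin{enumerate}
\item $x\in D$ if and only if $\sum_{n}e^{w\psi(\mu(\gamma_{n}))}<\infty$ for each $\xi\in S(x)$, where $w=\pos(\xi,x)$ and $(\gamma_{n})$ is a geodesic ray from $e$ to $\xi$.
\item If $|\gamma_{n}|\to\infty$ and $\gamma_{n}^{-1}x\to y$, then $y\in Y\cup Z$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $H\subseteq\Gamma$ consist of $e$ and one geodesic ray from $e$ to each point of $S(x)$. For each $\gamma\in\Gamma$ choose a nearest point $h=h(\gamma)\in H$, and let $\cK$ be the closure of the set of pairs $(h^{-1}\gamma,h^{-1}x)$.

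We claim that $\pos(\zeta,x')$ is high when $(\zeta,x')\in\cK$ and $\zeta\in\Lambda$. Take a sequence of pairs converging to $(\zeta,x')$. We may assume that $h$ is constant or tends to infinity along one ray. In the first case $x'=h^{-1}x$ and $\gamma\to h\zeta$. Since the nearest points stay bounded, $h\zeta\notin S(x)$, and the claim follows from $x\notin Z$. In the second case Lemma \ref{ltype} gives $x'=x_{w}(\xi',\eta')$ with $w$ middle. As $h$ is a nearest point on the ray, $\zeta\notin\{\xi',\eta'\}$, so Lemma \ref{lY} applies.

Proposition \ref{pkey} and the cocycle identity now give $\sum_{\gamma\in\Gamma}p_{x}(\gamma)\leq C\sum_{h\in H}p_{x}(h)$. Together with Lemma \ref{ltype} this proves 1.

For 2., set $h_{n}=h(\gamma_{n})$ and pass to subsequences freely. If $h_{n}^{-1}\gamma_{n}$ is constant, then $h_{n}$ tends to infinity along a ray, and $y\in Y$ by Lemma \ref{ltype}. Otherwise $(h_{n}^{-1}\gamma_{n},h_{n}^{-1}x)$ converges to a pair in high position. Factorise these pairs as in Lemma \ref{lfact}. We may assume that the last factor $f_{n}$ of unbounded length has $|f_{n}|\to\infty$ and a constant label $w$, and that the product $f$ of the later factors is constant. Then $w$ is high by Lemma \ref{lfact}. By Lemma \ref{ltype}, $f_{n}^{-1}$ has type $(w_{0}w,r_{0})$ at $f\gamma_{n}^{-1}x$, so $fy$ is in the low position $w_{0}w$ relative to a point of $\Lambda$. Hence $y\in Z$.
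\end{proof}

For $x\in D$ we define $\nu_{x}\in\M_{\psi}$ by:
\begin{equation*}
\nu_{x}:=\Big(\sum_{\gamma\in\Gamma}p_{x}(\gamma)\Big)^{-1}\sum_{\gamma\in\Gamma}p_{x}(\gamma)\delta_{\gamma^{-1}x}.
\end{equation*}
It depends only on the orbit of $x$.

\begin{prop}\label{pdec}
Let $\psi$ be admissible. Every $\psi$-conformal measure is concentrated on $D\cup Y$. The map $\theta\mapsto\int\nu_{x}\,d\theta(\Gamma x)$ is a bijection from the finite Borel measures on $\Gamma\backslash D$ onto the $\psi$-conformal measures concentrated on $D$.
\end{prop}

\begin{proof}
Let $\nu\in\M_{\psi}$, and let $B$ be a compact set disjoint from $Y\cup Z$. By Lemma \ref{lD} it is the union of the Borel sets $B_{n}=\{x\in B : \#\{\gamma:\gamma x\in B\}\leq n\}$. No point lies in $\gamma^{-1}B_{n}$ for more than $n$ elements $\gamma$, so:
\begin{equation*}
\int_{B_{n}}\sum_{\gamma}p_{x}(\gamma)\ d\nu(x)=\sum_{\gamma}\nu(\gamma^{-1}B_{n})\leq n.
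\end{equation*}
Hence $\nu(B\setminus D)=0$. The first claim follows from Lemma \ref{lZ} and inner regularity.

For $x\in D$, the function $p_{x}$ is a summable homomorphism on the stabiliser of $x$. The stabiliser is therefore finite, and hence trivial. The Borel set $\{x\in D: p_{x}\leq1 \text{ on }\Gamma\}$ meets every orbit in $D$ in a finite non-empty set. Choosing the least point in a Borel linear order gives a Borel fundamental domain $D'$. If $\nu$ is concentrated on $D$, then \eqref{econf} gives $\nu=\int_{D'}\sum_{\gamma}p_{x}(\gamma)\delta_{\gamma^{-1}x}\,d\nu(x)$, which has the required form. The measure $\theta$ is recovered as the image of $\nu$ in $\Gamma\backslash D$.
\end{proof}

\section{A description of the measures on apartments}\label{currents}

In this section we fix $\psi$ and a middle element $w$, and we only assume that \emph{all elements of $J_{w}$ are decaying for $\psi$}. This holds when $\psi$ is admissible. Set $\varphi=w\psi$, and write $p_{z}=p_{x_{w}(z)}$ for $z\in\Lambda^{(2)}$.

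\begin{defn}
A \emph{$w$-current} is a Radon measure $m$ on $\Lambda^{(2)}$ with $m(\gamma^{-1}B)=\int_{B}p_{z}(\gamma)\,dm(z)$ for all $\gamma\in\Gamma$ and all Borel sets $B$. We let $\mathcal{P}_{w}$ be the set of $w$-currents of total mass $\lVert m\rVert=1$.
\end{defn}

For $z=(\xi,\eta)$ let $\Gamma_{z}\subseteq\Gamma$ be the union of the geodesics from $\eta$ to $\xi$. The set $Q=\{z: e\in\Gamma_{z}\}$ is compact, and every compact subset of $\Lambda^{(2)}$ is covered by finitely many translates of it.

We record two formulas. If $\gamma$ precedes $\gamma'$ on a quasi-geodesic from $\eta$ to $\xi$, then:
\begin{equation}\label{eweight}
\log p_{z}(\gamma')-\log p_{z}(\gamma)=\varphi(\mu(\gamma^{-1}\gamma'))+O(1),
\end{equation}
where the error depends only on the quasi-geodesic constants. For a geodesic and $\gamma=e$ this follows from Lemma \ref{ltype} and compactness of $Q$. The general case follows by translation and stability of quasi-geodesics. Next, for a $w$-current $m$, a Borel function $f\geq0$ and $n\in\mathbb{N}$:
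\begin{equation}\label{etrans}
\int_{Q}\sum_{|\gamma|=n}p_{z}(\gamma)f(\gamma^{-1}z)\ dm(z)=\int f(z)\,\#\{\gamma\in\Gamma_{z}:|\gamma|=n\}\ dm(z),
\end{equation}
because both sides equal $\sum_{|\gamma|=n}\int_{\gamma^{-1}Q}f\,dm$. The cardinality on the right is bounded independently of $z$ and $n$, and it is at least $1$ for $z\in Q$.

\begin{lemma}\label{lface}
Every $w$-current is finite, and a vaguely convergent sequence of $w$-currents converges weakly. The set $\mathcal{P}_{w}$ is compact, and $(x_{w})_{*}$ is an affine homeomorphism from it onto the face $\{\nu\in\M_{\psi}:\nu(Y_{w})=1\}$, which is therefore closed.
\end{lemma}

\begin{proof}
Let $Q_{\gamma}$ be the set of $z\in Q$ for which $e$ is a nearest point to $\gamma$ in $\Gamma_{z}$. Let $\cK$ be the closure of $\{(\gamma,x_{w}(z)):z\in Q_{\gamma}\}$. For $z=(\xi,\eta)\in Q_{\gamma}$ the Gromov products of $\gamma$ with $\xi$ and $\eta$ are uniformly bounded. So by Lemma \ref{lY}, Proposition \ref{pkey} applies to $\cK$ and $J_{w}$.

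If $h$ is a shortest element of $\Gamma_{z}$, then $h^{-1}z\in Q_{h^{-1}}$. Hence:
\begin{equation*}
m(\{z: d(e,\Gamma_{z})\geq n\})\leq\sum_{|\gamma|\geq n}\int_{Q_{\gamma}}p_{z}(\gamma)\ dm(z)\leq Ce^{-cn}m(Q).
\end{equation*}
The complement of the set on the left is a finite union of translates of $Q$. So $w$-currents are finite, and those with $m(Q)\leq1$ form a tight family. This gives the claims on convergence and compactness. The last claim follows because $x_{w}$ is continuous, equivariant and injective.
\end{proof}

\begin{prop}\label{pexist}
$\mathcal{P}_{w}\neq\emptyset$ if and only if $\varphi$ has a zero in $\cL^{\times}$.
\end{prop}

\begin{proof}
If $\varphi$ has no zero in $\cL^{\times}$, it has constant sign there. For $z\in Q$ choose a geodesic $(\gamma_{n})_{n\in\mathbb{Z}}$ for $z$ with $\gamma_{0}=e$. By \eqref{eweight}, $p_{z}(\gamma_{n})+p_{z}(\gamma_{-n})\to\infty$ uniformly on $Q$. Now \eqref{etrans} with $f=1_{Q}$ forces $m(Q)=0$, and hence $m=0$.

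If $\varphi$ has a zero in $\cL^{\times}$, then by (A4) there are $\gamma_{j}\neq e$ and $\psi_{j}\to\psi$ with $w\psi_{j}(\mu_{\infty}(\gamma_{j}))=0$. Let $z_{j}$ be the pair of attracting and repelling fixed points of $\gamma_{j}$, and let $H_{j}$ be its stabiliser, which is cyclic. The function $p^{\psi_{j}}_{z_{j}}$ is a homomorphism on $H_{j}$. Applying \eqref{eweight} to the powers of $\gamma_{j}$ shows that it is trivial. So we can define:
\begin{equation*}
m_{j}=\sum_{\gamma\in H_{j}\backslash\Gamma}p^{\psi_{j}}_{z_{j}}(\gamma)\delta_{\gamma^{-1}z_{j}}.
\end{equation*}
Since $H_{j}\backslash\Gamma_{z_{j}}$ is finite we have $0<m_{j}(Q)<\infty$, so $m_{j}$ is a $w$-current for $\psi_{j}$. The measures $m_{j}/m_{j}(Q)$ are uniformly bounded on each translate of $Q$. A vague limit point $m$ is a $w$-current for $\psi$ with $m(Q)\geq1$.
\end{proof}

\begin{prop}\label{ppoulsen}
If $\varphi$ takes both signs on $\cL$, then $\mathcal{P}_{w}$ is the Poulsen simplex, and its non-atomic extreme points are dense in it.
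\end{prop}

\begin{proof}
We first recall how to concatenate segments. There is a $\kappa$ and, for all $g,g'\in\Gamma$, an element $b(g,g')$ of length at most $\kappa$ with the following property. For any sequence $(g_{i})_{i\in\mathbb{Z}}$ with $|g_{i}|\geq\kappa$, the path labelled by geodesic words for
\begin{equation*}
\cdots g_{i}\ b(g_{i},g_{i+1})\ g_{i+1}\cdots
\end{equation*}
is a $(\kappa,\kappa)$-quasi-geodesic. To see this, fix three elements with six distinct fixed points in $\Lambda$. For one of them, all positive powers $b$ have Gromov products $(g^{-1}|b)$ and $(b^{-1}|g')$ bounded by a constant independent of $g$, $g'$ and the power. A fixed large power then works by the local-to-global principle. We omit the connecting elements from the notation.

Choose $g_{+}$ and $g_{-}$ of length at least $\kappa$ with $\varphi(\mu(g_{+}))$ and $-\varphi(\mu(g_{-}))$ large. By \eqref{eweight} we can arrange the following on any path as above, with endpoints $z$: a block $g_{+}$ with its connecting element raises $\log p_{z}$ by at least $1$, and a block $g_{-}$ with its connecting element lowers it by at least $1$.

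Call $z$ \emph{summable} if $\sum_{\gamma\in\Gamma_{z}}p_{z}(\gamma)<\infty$. Then $m_{z}=\sum_{\gamma\in\Gamma}p_{z}(\gamma)\delta_{\gamma^{-1}z}$ is finite on $Q$, so it is a $w$-current. Let $E\subseteq\mathcal{P}_{w}$ be the closure of the set of extreme points $\overline{m}_{z}=m_{z}/\lVert m_{z}\rVert$.

\emph{Step 1: the closed convex hull of $E$ is $\mathcal{P}_{w}$.} Let $m\in\mathcal{P}_{w}$ be extreme and $l\geq\kappa$. For $z\in Q$ choose a segment $s=(\gamma_{-l},\dots,\gamma_{l})$ of a geodesic for $z$, with $\gamma_{0}=e$. There are finitely many such segments, so the choice can be made Borel. Let $z^{l}$ be the pair of endpoints of the path $\cdots g_{+}g_{+}\,s\,g_{-}g_{-}\cdots$ extending $s$. By \eqref{eweight}, $p_{z^{l}}$ and $p_{z}$ are uniformly comparable on $s$. The sum of $p_{z^{l}}$ over the rest of the path is at most a constant times
\begin{equation*}
e_{l}(z):=p_{z}(\gamma_{l})+p_{z}(\gamma_{-l}),
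\end{equation*}
and $\int_{Q}e_{l}\,dm$ is bounded in $l$ by \eqref{etrans}. So $z^{l}$ is summable, and
\begin{equation*}
m^{l}:=\frac{1}{l}\int_{Q}m_{z^{l}}\ dm(z)
\end{equation*}
is a finite positive combination of elements of $E$. The mass $\lVert m_{z^{l}}\rVert$ is at least a constant times the sum of $p_{z}(\gamma)$ over $\gamma\in\Gamma_{z}$ with $|\gamma|\leq l$. So $\lVert m^{l}\rVert$ is bounded below, by \eqref{etrans} with $f=1_{Q}$.

Fix a relatively compact open set $U\supseteq Q$. There is an $R$ such that $\gamma^{-1}z^{l}\in U$ implies that $\gamma$ is within $R$ of the path. Set $U'=\bigcup_{|h|\leq R}hQ$, and let $0\leq f\in C_{c}(U)$ and $\varepsilon>0$. Uniform quasi-geodesics that share a long segment centred near $e$ have nearby endpoints. So there is a $T$ with $f(\gamma^{-1}z^{l})\leq f(\gamma^{-1}z)+\varepsilon$ whenever $\gamma$ is within $R$ of some $\gamma_{n}$ with $|n|\leq l-T$. Hence:
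\begin{equation*}
m_{z^{l}}(f)\leq C\sum_{|\gamma|\leq l+R}p_{z}(\gamma)(f+\varepsilon1_{U'})(\gamma^{-1}z)+C'e_{l}(z),
\end{equation*}
where $C$ depends only on $U$, and $C'$ is independent of $l$ and $z$. Integrating and using \eqref{etrans}, and then letting $\varepsilon\to0$, we get $\limsup_{l}m^{l}(f)\leq C''m(f)$ with $C''$ independent of $f$.

By Lemma \ref{lface} a subsequence of $(m^{l})$ converges weakly to a non-zero $w$-current $m'$. We have $m'\leq C''m$ on $U$, and hence on all its translates. Since $m$ is extreme, $m'$ is a multiple of $m$. Step 1 now follows from the Krein--Milman theorem.

\emph{Step 2: $E$ is convex.} Let $z_{1},z_{2}\in Q$ be summable, with geodesics $(\gamma^{i}_{n})$ satisfying $\gamma^{i}_{0}=e$, and let $s_{i}$ be the segment $|n|\leq l$. Consider the path
\begin{equation*}
\cdots g_{+}g_{+}\ s_{1}\ \underbrace{g\cdots g}_{j}\ s_{2}\ g_{-}g_{-}\cdots
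\end{equation*}
where $g\in\{g_{+},g_{-}\}$, $j\geq1$ and $s_{1}$ is centred at $e$. Let $z$ be its pair of endpoints, which is summable, and let $h$ be the midpoint of the copy of $s_{2}$. By \eqref{eweight}:
\begin{equation*}
\log p_{z}(h)=\log p_{z_{1}}(\gamma^{1}_{l})-\log p_{z_{2}}(\gamma^{2}_{-l})+\varphi\big(\mu((gb(g,g))^{j})\big)+O(1).
\end{equation*}
As a function of $j$ the third term has bounded increments, and it tends to $\pm\infty$ for $g=g_{\pm}$. So for each $l$ we can choose $g$ and $j$ with
\begin{equation*}
C_{1}^{-1}\leq p_{z}(h)\lVert m_{z_{2}}\rVert/\lVert m_{z_{1}}\rVert\leq C_{1},
\end{equation*}
where $C_{1}$ is independent of $l$, $z_{1}$ and $z_{2}$.

Let $l\to\infty$ along a subsequence for which $p_{z}(h)\to t$. Then $z\to z_{1}$, $h^{-1}z\to z_{2}$ and $|h|\to\infty$. For fixed $\gamma$, the terms of $m_{z}$ indexed by $\gamma$ and $h\gamma$ converge to the terms of $m_{z_{1}}$ and $tm_{z_{2}}$ indexed by $\gamma$. The weights change geometrically along the three runs of blocks $g_{\pm}$, so the sum over a run is controlled by the weights at the adjacent ends of $s_{1}$ and $s_{2}$. For large $l$, the sum of $p_{z}$ over the vertices of the path at distance at least $T$ from both $e$ and $h$ is therefore at most:
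\begin{equation*}
C\sum_{|n|\geq T}\big(p_{z_{1}}(\gamma^{1}_{n})+t\,p_{z_{2}}(\gamma^{2}_{n})\big).
\end{equation*}
This tends to $0$ as $T\to\infty$. A compactly supported function only sees the terms at bounded distance from the path, so $m_{z}\to m_{z_{1}}+tm_{z_{2}}$ vaguely, and hence weakly.

It follows that $\tau\overline{m}_{z_{1}}+(1-\tau)\overline{m}_{z_{2}}\in E$ for some $\tau\in[\tau_{0},1-\tau_{0}]$, where $\tau_{0}=(1+C_{1})^{-1}$. Taking limits, the same holds for any two points of $E$. A closed set that meets the open segment between any two of its points is convex. By Step 1, $E=\mathcal{P}_{w}$.

\emph{Step 3.} Suppose $\mathcal{P}_{w}$ were a single point, and take $z_{1}=z_{2}$ in Step 2. Then $z=q^{-1}z_{1}$ for some $q\in\Gamma$ depending on $l$. Both $p_{z_{1}}(q)=\lVert m_{z_{1}}\rVert/\lVert m_{z}\rVert$ and $p_{z_{1}}(qh)=p_{z_{1}}(q)p_{z}(h)$ are bounded below. So $q$ and $qh$ range over a finite set, contradicting $|h|\to\infty$. Hence $\mathcal{P}_{w}$ is the Poulsen simplex.

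Finally, every non-empty open convex subset of $\mathcal{P}_{w}$ contains infinitely many of the mutually singular measures $\overline{m}_{z}$, and their averages. The closed set of measures with an atom of mass at least $1/n$ is therefore nowhere dense. The extreme points form a dense $G_{\delta}$, so the last claim follows from Baire's theorem.
\end{proof}

\section{The conformal measures and the Martin boundary}\label{main}

Let $\mathcal{R}_{\psi}$ contain one element from each pair $\{w,w_{0}w\}$ of middle elements for which $w\psi$ has a zero in $\cL^{\times}$. Recall that $D$ is described explicitly by Lemma \ref{lZ} and Lemma \ref{lD}.

\begin{thm}\label{tclass}
Let $\Gamma<G$ be torsion-free, Zariski dense and Borel Anosov. Let $\psi$ be admissible, which is automatic when $w_{0}=-1$ and $\psi-2\rho$ is dominant. The $\psi$-conformal measures are exactly the measures
\begin{equation*}
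\nu=\int_{\Gamma\backslash(D\setminus Y)}\nu_{x}\ d\theta(\Gamma x)+\sum_{w\in\mathcal{R}_{\psi}}(x_{w})_{*}m_{w},
\end{equation*}
where $\theta$ is a finite Borel measure and each $m_{w}$ is a $w$-current. The measures $\theta$ and $m_{w}$ are determined by $\nu$, and non-zero $w$-currents exist for every $w\in\mathcal{R}_{\psi}$. Furthermore:
\begin{enumerate}
\item If $w\psi$ takes both signs on $\cL$ for some $w\in W$, then $w$ is middle, and the $w$-currents give a closed face of $\M_{\psi}$ that is the Poulsen simplex.
\item If $\psi$ is dominant and $\mathcal{R}_{\psi}=\emptyset$, then $D$ is the open set
\begin{equation*}
\Omega_{\psi}=\{x\in\F \ : \ \pos(\xi,x)\psi<0 \text{ on } \cL^{\times} \text{ for all } \xi\in\Lambda\},
\end{equation*}
and $\M_{\psi}$ is affinely homeomorphic to the set of probability measures on the, possibly empty, compact manifold $\Gamma\backslash\Omega_{\psi}$.
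\end{enumerate}
\end{thm}

\begin{proof}
Restrict $\nu$ to the disjoint invariant sets $D\setminus Y$ and $Y_{w}$. The decomposition then follows from Lemma \ref{lY}, Proposition \ref{pdec}, Lemma \ref{lface} and Proposition \ref{pexist}. On $\cL^{\times}$ the form $w\psi$ is negative for high $w$ and positive for low $w$, so 1. follows from Proposition \ref{ppoulsen}.

In 2., no $w\psi$ has a zero in $\cL^{\times}$. The set $I=\{w: w\psi>0 \text{ on } \cL^{\times}\}$ is downward closed by \eqref{edom}, and $W=I\sqcup w_{0}I$. So $I$ is a balanced thickening in the sense of \cite{KLP1}. By the main theorem of that paper, the flags that are not in a position from $I$ relative to any limit point form an open set on which $\Gamma$ acts properly discontinuously and cocompactly. This set is $\Omega_{\psi}$, and it equals $D$ by Lemma \ref{lZ} and Lemma \ref{lD}.

All elements of $J=W\setminus I$ are decaying. Applying Proposition \ref{pkey} to $(\Gamma\cup\Lambda)\times B$ for compact $B\subseteq\Omega_{\psi}$ shows that $\sum_{\gamma}p_{x}(\gamma)$ converges locally uniformly on $\Omega_{\psi}$. So $x\mapsto\nu_{x}$ is continuous, and the bijection in Proposition \ref{pdec} is a homeomorphism on probability measures.
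\end{proof}

To pass to eigenfunctions we need the following form of the correspondence in \cite{EO}.

\begin{lemma}\label{leigen}
Let $\lambda\leq\lVert\rho\rVert^{2}$. For $\psi\in\Sigma_{\lambda}$ the formula $f_{\nu}(go)=\int p_{x}(g)\,d\nu(x)$ embeds $\M_{\psi}$ homeomorphically in the positive $\lambda$-eigenfunctions on $\Gamma\backslash X$. The minimal ones with $f(o)=1$ are exactly the $f_{\nu}$ with $\psi\in\Sigma_{\lambda}$ and $\nu$ extreme in $\M_{\psi}$.
\end{lemma}

\begin{proof}
Let $\Gamma$ act on $\Sigma_{\lambda}\times\F$ through the second factor. By the cocycle identity and the uniqueness in Karpelevich's theorem, a positive eigenfunction on $X$ is $\Gamma$-invariant exactly when its measure satisfies \eqref{econf}. It is minimal among the invariant ones exactly when this measure is ergodic, and then $\psi$ is almost everywhere constant. The map $\nu\mapsto f_{\nu}$ is continuous and injective on the compact set $\M_{\psi}$.
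\end{proof}

\begin{thm}\label{tmartin}
Assume that $G$ has real rank at least two and that its restricted root system is not $A_{2}$. For every torsion-free Zariski dense Borel Anosov subgroup $\Gamma<G$ there is a $\lambda_{1}<0$ such that, for all $\lambda\leq\lambda_{1}$, the Martin boundary of $\Gamma\backslash X$ at $\lambda$ contains a Poulsen simplex whose extreme points are minimal. In particular the minimal Martin boundary contains a homeomorphic copy of $\ell^{2}$.
\end{thm}

\begin{proof}
Let $\fb\subseteq\fa$ be the fixed space of $\iota$. Its dimension is the number of $\iota$-orbits of simple roots, which is at least two by assumption. For each orbit take the longest element of the subgroup generated by its reflections. These elements generate the centraliser $W'$ of $w_{0}$ in $W$ \cite{St}. The group $W'$ preserves $\fb$ and contains $w_{0}$, which acts as $-1$ on $\fb$.

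By (A4) the interior of $\cL$ meets $\fb$. Choose $u$ in this intersection such that no vector in $W'u$ has a vanishing coordinate in the basis of simple roots. All coordinates of $u$ are positive. Pass from $u$ to $w_{0}u=-u$ by applying one generator of $W'$ at a time. Each step changes only the coordinates in one $\iota$-orbit. Since there are at least two orbits, some $w^{-1}u$ with $w\in W'$ has coordinates of both signs. These coordinates are constant on $\iota$-orbits, so there is a non-zero dominant $\chi\in\fb$ with $w\chi(u)=\chi(w^{-1}u)=0$.

Since $u$ is an interior point, $w\chi$ takes both signs on $\cL$. Moreover $w_{0}w\chi=-w\chi$. By \eqref{edom}, $w$ and $w_{0}w$ are therefore incomparable, so $w$ is middle. For $w'\in J_{w}$ the same inequality gives:
\begin{equation*}
w'\chi\leq\min(w\chi,-w\chi)\leq0 \quad\text{on } \fa^{+},
\end{equation*}
and hence $w'\chi<0$ on $\cL^{\times}$.

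Set $\psi=\rho+t\chi$. For all large $t$, the form $w\psi$ takes both signs on $\cL$, and $w'\psi+\rho-w'\rho=\rho+tw'\chi$ is negative on $\cL^{\times}$ for all $w'\in J_{w}$. So all elements of $J_{w}$ are decaying, with $v=e$ in Definition \ref{ddecay}. By Lemma \ref{lface} and Proposition \ref{ppoulsen}, $\M_{\psi}$ has the Poulsen simplex as a closed face. Now $\psi\in\Sigma_{\lambda}$ for $\lambda=\lVert\rho\rVert^{2}-t^{2}\lVert\chi\rVert^{2}$. By Lemma \ref{leigen} the extreme points of this face are minimal points of the Martin boundary. They are dense in the face and the Martin boundary is compact, so it contains the whole face.
\end{proof}

\section{Examples and comparison with the literature}\label{ex}

\subsection{Examples}

\begin{example}
Let $G=\mathrm{Sp}(4,\mathbb{R})$, with $\fa^{+}=\{u_{1}\geq u_{2}\geq0\}$ and $\rho(u)=2u_{1}+u_{2}$. A flag $x$ consists of a line $x^{1}$ in a Lagrangian $x^{2}$. The limit cone of $\Gamma$ is given by $q_{1}\leq u_{2}/u_{1}\leq q_{2}$ for some $0<q_{1}<q_{2}<1$. Theorem \ref{tclass} applies to $\psi(u)=au_{1}+bu_{2}$ whenever $b\geq2$ and $a-b\geq2$. The middle elements are the two elements of length two, and for them $w\psi(u)=\pm(bu_{1}-au_{2})$. We get:
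\begin{center}
\begin{tabular}{c|l}
$b/a<q_{1}$ & $\M_{\psi}\simeq\mathrm{Prob}(\Gamma\backslash\{x: x^{1}\not\subseteq\xi^{2} \text{ for all } \xi\in\Lambda\})$\\ \hline
$q_{1}<b/a<q_{2}$ & $\M_{\psi}$ has the Poulsen simplex as a closed face\\ \hline
$q_{2}<b/a$ & $\M_{\psi}\simeq\mathrm{Prob}(\Gamma\backslash\{x: \xi^{1}\not\subseteq x^{2} \text{ for all } \xi\in\Lambda\})$
\end{tabular}
\end{center}
So the Poulsen simplex appears as $\psi$ passes from one domain of discontinuity to the other. If $q_{1}<1/2<q_{2}$ we can take $\psi=2\rho$, and then the minimal positive harmonic functions on $\Gamma\backslash X$ already contain a copy of $\ell^{2}$.
\end{example}

\begin{example}
Let $\Gamma<\mathrm{PSL}(2,\mathbb{R})^{2}$ be a closed surface group, embedded by two different points of Teichm\"uller space. Then $\F$ is a torus, $\Lambda$ is the graph of a homeomorphism, and $Y=\F\setminus\Lambda$. For $\psi=2\rho$ and middle $w$, the number $w\psi(\mu_{\infty}(\gamma))$ is the difference of the two lengths of $\gamma$. It takes both signs by \cite{Th}. Hence all of $\M_{2\rho}$ is the Poulsen simplex.
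\end{example}

\subsection{Comparison with the literature}
Since $\Lambda\subseteq Z$, Lemma \ref{lZ} strengthens, for admissible $\psi$, the theorem of Lee and Oh \cite{LO2} that the limit set is null in non-critical dimension. For the same reason the measures in Theorem \ref{tclass} do not lie over the limit set, as those in \cite{CK} do. The domains $\Omega_{\psi}$ are due to Kapovich, Leeb and Porti \cite{KLP1}. What we add is that they carry all the conformal measures in case 2. of Theorem \ref{tclass}.

The $w$-currents are analogues, for the geodesic flow of $\Gamma$, of the conformal measures of a homeomorphism studied by Christensen and Thomsen \cite{CT}. Proposition \ref{pexist} corresponds to their existence criterion.

Finally, Lutsko, Weich and Wolf \cite{LWW} proved by spectral methods that the growth indicator of a Borel Anosov group of higher rank is at most $\rho$, also with an exception for $A_{2}$. When $w_{0}=-1$, Lemma \ref{lcount} with $w=w_{0}$ and a middle pair $v,w_{0}v$ gives a bound of the same kind, with exponent $\rho-|v\rho|$. In our argument the exception arises because the Weyl group of $A_{2}$ has no middle elements.

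\end{document}
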